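\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def \Q {\mathbb{Q}}
\def \Z {\mathbb{Z}}
\def \p {\mathfrak{p}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Disc}{Disc}

\begin{document}

\title{Quadratic fields of large $3$-rank from a family of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levin, Yan, and Wiljanen showed that $\gg X^{1/30}/\log X$ imaginary (resp.\ real) quadratic fields of absolute discriminant less than $X$ have a class group of $3$-rank at least $5$ (resp.\ $4$). We give a short proof which can be checked by hand. It works directly with the roots of a cubic polynomial of Mestre, and it needs no elliptic curves, Jacobians, or Hilbert irreducibility. The same argument raises the exponent to $1/10$ and gives $3$-rank at least $5$ in the real case.
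\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with lower bounds for the number of quadratic fields whose class group has large $3$-rank. We give an elementary proof of the following result.

\begin{theorem}
\label{main}
The number of imaginary (resp.\ real) quadratic fields $k$ satisfying $|\Disc(k)|<X$ and
\[
\rk_3\Cl(k)\geq 5\qquad (\text{resp. } \rk_3\Cl(k)\geq 4)
\]
is $\gg X^{1/10}/\log X$.
\end{theorem}

With $1/30$ in place of $1/10$, this is the main theorem of Levin, Yan, and Wiljanen \cite{LYW}. Kulkarni and Levin \cite{KL} later obtained $X^{1/15}/(\log X)^2$ from the same construction. Before that, infinite families of $3$-rank at least $4$ had been found by Craig \cite{Craig} in the imaginary case and by Diaz y Diaz \cite{Diaz} in the real case. A change of numerical data in our proof gives $3$-rank at least $5$ for real fields too (Theorem \ref{real}). We know of no earlier infinite family of this kind.

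The proofs in \cite{LYW, KL} start from Mestre's cubic polynomials taking six cube values \cite{Mestre, Mestre95}. They pass to an elliptic curve over $\Q(t)$, and from there to a hyperelliptic curve of genus $14$. A Magma computation exhibits $(\Z/3\Z)^5$ in its Jacobian, and this subgroup is specialized by the method of Gillibert and Levin \cite{GL}, using a quantitative form of Hilbert's Irreducibility Theorem.

We also start from Mestre's cubic, but we simply adjoin a root $\theta$. The equation for $\theta$ says that a product of six almost coprime linear expressions in $\theta$ is a cube, so each of them essentially generates the cube of an ideal. The rest of the argument follows the chain
\[
\text{cubic field}\ \xrightarrow{\ \text{Hilbert 90}\ }\ \Q(\sqrt{\Delta})\ \xrightarrow{\ \text{reflection}\ }\ \Q(\sqrt{-3\Delta}),
\]
where $\Delta$ is the discriminant of the cubic. It leads to a criterion involving only six integers.

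\begin{theorem}
\label{criterion}
Let $a_1,a_2,a_3$ and $b_1,b_2,b_3$ be two triples of distinct nonzero integers such that, for some $a,b,c\in\Q$,
\begin{align*}
A(u)&=(u-a_1)(u-a_2)(u-a_3)=u^3-3cu-a,\\
B(v)&=(v-b_1)(v-b_2)(v-b_3)=v^3-3cv-b.
\end{align*}
Put
\[
(W_1,\ldots,W_5)=3c\,(u-a_1,\ u-a_2,\ u-a_3,\ v-b_1,\ v-b_2),
\]
and assume that
\begin{enumerate}
\item $s=a+b$ is a nonzero cube; \label{h1}
\item $a_ib_j\notin\{-c,2c\}$ for all $i,j$; \label{h2}
\item the values of $W_1,\ldots,W_5$ at $(u_0,v_0)=(2c/b_3,b_3)$ are independent in $\Q^*/\Q^{*3}$. \label{h3}
\end{enumerate}
Then $\gg X^{1/10}/\log X$ imaginary (resp.\ real) quadratic fields $k$ with $|\Disc(k)|<X$ have $\rk_3\Cl(k)\geq5$ (resp.\ $\geq4$). If the discriminant $\Delta(t)$ of the cubic polynomial
\[
f_t(u)=\bigl(u(u+t)-2c\bigr)^3-A(u)B(u+t)
\]
is negative for some real $t$, then $4$ may be replaced by $5$.
\end{theorem}

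Theorem \ref{main} comes from the triples $(79,-31,-48)$ and $(-77,56,21)$. For these, condition \eqref{h3}, which takes the place of the computation in the Jacobian, is read off from the prime factors of $647$, $1637$, $1790$, $98$, and $35$.

Several ideas besides Mestre's are borrowed. The relation between the $3$-ranks of a cubic field and of its quadratic resolvent was studied by Callahan \cite{Callahan} and Gerth \cite{Gerth}. The reflection argument is Scholz's \cite{Scholz}, and Diaz y Diaz applied it to Craig's fields. Bad primes are handled by approaching a well-chosen fiber $p$-adically, as in \cite{GL, BG}. Auxiliary primes are used to force independence, as in Yamamoto \cite{Yam}, and fields are counted through their large ramified primes, as in Dvornicich and Zannier \cite{DZ}. We prove everything that we need from these sources.

Section \ref{scubic} carries out the passage from cubic to quadratic fields, and Section \ref{sMestre} studies the polynomials $f_t$. Theorem \ref{criterion} is proved in Section \ref{sproof}, and its hypotheses are checked in Section \ref{sexample}.

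\section{Cubic algebras, reflection, and ideal class groups}
\label{scubic}

For a number field $k$, we write $\Cl(k)$ for the ideal class group and $\rk_3\Cl(k)$ for the dimension of $\Cl(k)[3]$ over $\Z/3\Z$. A nonzero element of $k$ is an \emph{ideal cube} if all of its valuations are divisible by $3$. An element of a product of number fields is an ideal cube if each component is. An ideal cube in $\Q$ is a cube, and therefore the norm to $\Q$ of any ideal cube is a cube.

We use only textbook algebraic number theory. This includes the Hilbert class field and two consequences of Chebotarev's density theorem. First, a rational number which is not a cube is a noncube modulo infinitely many primes. Second, the primes modulo which a given nonconstant polynomial in $\Z[t]$ has a root have a positive natural density.

\begin{theorem}
\label{transfer}
Let $f\in\Q[u]$ be a cubic of discriminant $\Delta\neq0$, and let $E=\Q[u]/(f)$. Let $w_1,\ldots,w_r\in E^*$, $r\geq1$, be ideal cubes which are independent modulo cubes. Assume that
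\begin{enumerate}
\item[(a)] if $E$ is a field, then no prime is totally ramified in $E$;
\item[(b)] $E\otimes\Q_3\cong\Q_3^3$, and each $w_i$ is a cube in this algebra.
\end{enumerate}
Then $\Delta$ is not a square, and
\[
\rk_3\Cl(\Q(\sqrt{\Delta}))\geq r-1,\qquad \rk_3\Cl(\Q(\sqrt{-3\Delta}))\geq r.
\]
\end{theorem}

\begin{proof}
If $\Delta$ were a square, then $E$ would be either $\Q^3$, where every ideal cube is a cube, or a cyclic cubic field, which would be unramified by (a). Both are impossible. So $K=\Q(\sqrt\Delta)$ is a quadratic field. By (b), the prime $3$ splits in $K$, and in particular $K\neq\Q(\sqrt{-3})$.

We claim that $K$ contains ideal cubes $\alpha_1,\ldots,\alpha_r$ which are independent modulo cubes and are cubes in $K\otimes\Q_3$. If $E\cong\Q\times K$, then the first components of the $w_i$ are cubes, and we take the second components.

Otherwise $L=EK$ is an $S_3$-extension of $\Q$. The extension $L/K$ is unramified by (a), and $3$ splits completely in $L$ by (b). Let $\sigma$ generate $\Gal(L/K)$ and let $N=N_{L/K}$. For $y\in L^*$ we have
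\begin{equation}
\label{twice}
z=\frac{y}{\sigma y}\quad\Longrightarrow\quad \frac{z}{\sigma z}=\frac{N(y)}{(\sigma y)^3}.
\end{equation}
Now $N(w_i)=N_{E/\Q}(w_i)=\nu_i^3$ with $\nu_i\in\Q^*$. Hilbert's Theorem 90 gives $w_i/\nu_i=\beta_i/\sigma\beta_i$ with $\beta_i\in L^*$, and we put $\alpha_i=N(\beta_i)$. By \eqref{twice}, $\alpha_i\equiv w_i/\sigma w_i$ modulo $L^{*3}$. Since $L/K$ is unramified and split above $3$, it follows that $\alpha_i$ is an ideal cube in $K$ and a cube in $K\otimes\Q_3$.

Suppose that $\prod\alpha_i^{e_i}=\gamma^3$ with $\gamma\in K$, and let $w=\prod w_i^{e_i}$ and $\beta=\prod\beta_i^{e_i}$. Then $N(\beta/\gamma)=1$, so $\beta/\gamma=y/\sigma y$ for some $y\in L^*$. By \eqref{twice}, $\beta/\sigma\beta$ lies in $K^*L^{*3}$, and hence so does $w$. Taking norms to $E$ gives $w^2\in xE^{*3}$ for some $x\in\Q^*$. Thus $x$ is an ideal cube in $E$, and by (a) also in $\Q$. So $x$ is a cube, $w$ is a cube in $E$, and $3$ divides every $e_i$. This proves the claim.

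Write $(\alpha_i)=\mathfrak a_i^3$. The $\alpha_i$ span an $r$-dimensional subspace of $K^*/K^{*3}$, which maps to $\Cl(K)[3]$ by $\alpha_i\mapsto[\mathfrak a_i]$. The kernel is represented by units, so it has dimension at most $1$. This gives the first inequality.

For the second, let $k=\Q(\sqrt{-3\Delta})$, $K'=K(\sqrt{-3})$, and $M=K'(\sqrt[3]{\alpha_1},\ldots,\sqrt[3]{\alpha_r})$. By the claim and Kummer theory, $M/K'$ is unramified with group $(\Z/3\Z)^r$. The nontrivial element of $\Gal(K'/k)$ inverts the cube roots of unity. It also inverts each $\alpha_i$ modulo cubes, because $N_{K/\Q}(\alpha_i)$ is a cube. Hence $M/k$ is Galois, and the Kummer pairing shows that $\Gal(K'/k)$ acts trivially on $\Gal(M/K')$. Therefore $\Gal(M/k)\cong(\Z/3\Z)^r\times\Z/2\Z$. All ramification indices in $M/k$ divide $2$, so the subextension with group $(\Z/3\Z)^r$ lies in the Hilbert class field of $k$.
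\end{proof}

\section{Mestre's cubics and cubes of ideals}
\label{sMestre}

In this section and the next we assume the hypotheses of Theorem \ref{criterion}. Note that $3c=\frac12\sum a_i^2$ is a positive integer. Up to a translation, $f_t$ is the cubic which Mestre attaches to the six numbers $a_i$ and $b_j-t$, and the choice recalled in \cite[\S5]{LYW} also has this shape. Writing $v=u+t$ and expanding, we find
\begin{align}
f_t(u)&=3c(t^2+c)uv+b(u^3-3cu)+a(v^3-3cv)-ab-8c^3\label{fsym}\\
&=su^3+3(ct^2+at+c^2)u^2+3(ct^3+at^2+c^2t-cs)u\label{fexp}\\
&\qquad+at^3-3act-ab-8c^3.\notag
\end{align}
By the usual formula for the discriminant of a cubic, $\Delta(t)$ has leading term $(3c)^4t^{10}$.

For $t\in\Q$, let $E_t=\Q[u]/(f_t)$, let $\theta\in E_t$ be the class of $u$, and let $w_i=W_i(\theta,\theta+t)$. The defining equation of $\theta$ is
\begin{equation}
\label{product}
\prod_{i=1}^3(\theta-a_i)\prod_{j=1}^3(\theta+t-b_j)=\bigl(\theta(\theta+t)-2c\bigr)^3.
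\end{equation}
Fix a finite set of primes $S$, containing $2$ and $3$, outside of which the nonzero numbers
\[
c,\quad s,\quad a_ib_j+c,\quad a_ib_j-2c,\quad\text{and}\quad a_i-a_j,\ b_i-b_j\ \ (i\neq j)
\]
are all units. The first lemma treats the primes in $S$, and the second treats the remaining primes.

\begin{lemma}
\label{bad}
Let $p\in S$. If $|t|_p$ is sufficiently large and $3ct$ is a cube in $\Q_p$, then $E_t\otimes\Q_p\cong\Q_p^3$, and each $w_i$ is an invertible cube in this algebra.
\end{lemma}

\begin{proof}
Let $|t|_p\to\infty$, and write $x\sim y$ if $x/y\to1$ in $\Q_p$. By \eqref{fexp}, $t^{-3}f_t(u)$ tends coefficientwise to $3cu+a$. By Hensel's lemma, $f_t$ has a root $\theta_1\in\Q_p$ with $\theta_1\to-a/(3c)$. Exchanging the roles of $u$ and $v$ gives a root $\theta_2\in\Q_p$ with $\theta_2+t\to-b/(3c)$. The sum of the roots then shows that the third root satisfies $\theta_3\sim-3ct^2/s$. These roots are eventually distinct. Since $a+3ca_i=a_i^3$ and $b+3cb_j=b_j^3$, we have the following asymptotic values:
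\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|ccc}
 &\theta=\theta_1&\theta=\theta_2&\theta=\theta_3\\ \hline
3c(\theta-a_i)&-a_i^3&-3ct&-(3ct)^2/s\\
3c(\theta+t-b_j)&3ct&-b_j^3&-(3ct)^2/s
\end{array}
\]
By hypothesis \eqref{h1}, every entry is a nonzero cube in $\Q_p$. So is every element of $\Q_p$ close enough to $1$, and the lemma follows.
\end{proof}

\begin{lemma}
\label{good}
Let $p\notin S$, and suppose that $\ord_pt\geq0$, $\Delta(t)\neq0$, and $w_1,\ldots,w_5\in E_t^*$. Then $3\mid\ord_\p w_i$ for every prime $\p$ of $E_t$ above $p$. If $E_t$ is a field, then $p$ is not totally ramified in it.
\end{lemma}

\begin{proof}
Since $s$ is a unit at $p$, the element $\theta$ is $\p$-integral. At most one of the six factors on the left of \eqref{product} is divisible by $\p$. Indeed, two factors from the same triple differ by a unit, while if $\theta\equiv a_i$ and $\theta+t\equiv b_j$, then \eqref{product} gives $a_ib_j\equiv2c\pmod\p$. As the product is a cube and $3c$ is a unit, the first assertion follows.

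For the second, it suffices to show that $f_t$ has no triple root $u\in\overline{\mathbb F}_p$. Suppose that it has one. Working in $\overline{\mathbb F}_p$, put $v=u+t$ and $e=c(t^2+c)$. By \eqref{fsym}, the equations $f_t''(u)=f_t'(u)=0$ read
\[
e+bu+av=0,\qquad e(u+v)+bu^2+av^2=cs.
\]
Eliminating $e$ gives $uv=-c$. Then $e=cu^2+cv^2+3c^2$, and $f_t(u)=0$ becomes $bu^3+av^3=ab+8c^3$. Hence $x=cu^2+av$ and $y=cv^2+bu$ satisfy
\[
x+y=-3c^2,\qquad xy=c^4+c(bu^3+av^3)-abc=9c^4.
\]
So $x=3c^2\zeta$ and $y=3c^2\zeta^{-1}$, where $\zeta^2+\zeta+1=0$. Since $ux=c(u^3-a)$ and $vy=c(v^3-b)$, this says that $A(\zeta u)=B(\zeta^{-1}v)=0$. Thus $a_ib_j=uv=-c$ for some $i,j$, contrary to the choice of $S$.
\end{proof}

Independence is inherited from the single value $t_0=v_0-u_0$.

\begin{lemma}
\label{indep}
There is a finite set of primes $S'$, disjoint from $S$ and not dividing the denominator of $t_0$, with the following property. If $\ord_p(t-t_0)>0$ for all $p\in S'$, then no product $\prod w_i^{e_i}$ with $0\neq(e_i)\in\{0,1,2\}^5$ is a cube in $E_t$.
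\end{lemma}

\begin{proof}
Since $u_0v_0=2c$ and $B(v_0)=0$, we have $f_{t_0}(u_0)=0$ and $f_{t_0}'(u_0)=-A(u_0)B'(v_0)$. The latter is nonzero by hypothesis \eqref{h2}.

Fix $(e_i)\neq0$. By hypothesis \eqref{h3}, the number $x=\prod W_i(u_0,v_0)^{e_i}$ is not a cube. Choose a prime $p\notin S$ such that $u_0$, $x$, and $f_{t_0}'(u_0)$ are $p$-adic units and $x$ is not a cube modulo $p$. If $t\equiv t_0\pmod p$, then Hensel's lemma gives a root of $f_t$ in $\Z_p$ congruent to $u_0$. This root defines a homomorphism $E_t\to\Q_p$ taking $\prod w_i^{e_i}$ to a unit congruent to $x$, and so to a noncube. Let $S'$ consist of one such prime for each $(e_i)$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}
\label{sproof}

It remains to choose $t$ and to count the resulting fields.

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $P=3\prod_{p\in S}p$ and $Q=P\prod_{p\in S'}p$. Let $H$ be a large power of $P^3$. Implied constants below do not depend on $H$. Call $t$ \emph{admissible} if
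\[
t=\frac{m}{3cH},\qquad m\in\Z,\qquad m\equiv1\ (\mathrm{mod}\ P),\qquad t\equiv t_0\ (\mathrm{mod}\ p)\ \text{ for all }p\in S'.
\]
These conditions say that $m$ lies in a certain residue class modulo $Q$. An admissible $t$ is integral outside $S$. For $p\in S$, the number $3ct=m/H$ is a cube in $\Q_p$ (note that $9\mid P$), and $|t|_p=|3cH|_p^{-1}$ is large. By Lemmas \ref{bad}, \ref{good}, and \ref{indep}, Theorem \ref{transfer} applies to $E_t$ with $r=5$. Thus, for every admissible $t$, the number $\Delta(t)$ is not a square, and the fields $K_t=\Q(\sqrt{\Delta(t)})$ and $k_t=\Q(\sqrt{-3\Delta(t)})$ satisfy
\[
\rk_3\Cl(K_t)\geq4,\qquad \rk_3\Cl(k_t)\geq5.
\]

Fix a nonempty bounded open interval $I$, and consider the admissible $t\in I$. The number $H^{10}\Delta(t)$ is $O(H^{10})$ and has bounded denominator, so $K_t$ and $k_t$ have discriminant $O(H^{10})$. We show that $\gg H/\log H$ distinct fields $K_t$ occur.

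The polynomial $\Delta$ is not a square, although its leading coefficient is. So $\Delta=DG^2$, where $G\in\Q[t]$ and $D\in\Z[t]$ is squarefree and nonconstant. Fix $\epsilon>0$ with $4\epsilon Q<3c|I|$. There are $\gg H/\log H$ primes $p\in(\epsilon H,2\epsilon H)$ modulo which $D$ has a root. For large $H$, this root is simple and $p\nmid Q$. The admissible $t$ which reduce to it form an arithmetic progression of difference $pQ/(3cH)<|I|/2$, so two consecutive terms lie in $I$. As the root is simple, one of these two terms has $\ord_pD(t)=1$, and then $p$ ramifies in $K_t$. On the other hand, for large $H$, a discriminant of size $O(H^{10})$ has at most ten prime factors exceeding $\epsilon H$. So there are $\gg H/\log H$ distinct fields $K_t$, and equally many $k_t$.

Given a large $X$, we may choose $H\asymp X^{1/10}$ so that all of these discriminants are less than $X$ in absolute value. Take $I$ so that $\Delta>0$ on $I$, which is possible since the leading coefficient of $\Delta$ is positive. Then the $k_t$ are imaginary and the $K_t$ are real, which proves the first assertion. If $\Delta$ takes a negative value, we may instead take $I$ so that $\Delta<0$ on $I$. Then the $k_t$ are real, which proves the second.
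\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sexample}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{criterion} to
\begin{align*}
A(u)&=(u-79)(u+31)(u+48)=u^3-4753u-117552,\\
B(v)&=(v+77)(v-56)(v-21)=v^3-4753v+90552.
\end{align*}
Here $s=117552-90552=30^3$, which is hypothesis \eqref{h1}. Hypothesis \eqref{h2} holds because $c=4753/3$ and $2c$ are not integers. At $(u_0,v_0)=(1358/9,21)$, the values of the $W_i$ are $4753=7^2\cdot97$ times
\[
\frac{647}{9},\qquad\frac{1637}{9},\qquad\frac{2\cdot5\cdot179}{9},\qquad2\cdot7^2,\qquad-5\cdot7.
\]
Suppose that a product of powers of these values is a cube. The primes $647$, $1637$, and $179$ show that the first three exponents are divisible by $3$. The primes $2$ and $5$ then show the same for the last two. This is hypothesis \eqref{h3}.
\end{proof}

We end with a second pair of triples, for which $\Delta$ takes negative values.

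\begin{theorem}
\label{real}
The number of real quadratic fields $k$ with $\Disc(k)<X$ and $\rk_3\Cl(k)\geq5$ is $\gg X^{1/10}/\log X$.
\end{theorem}

\begin{proof}
Take $(a_i)=(1961,-898,-1063)$ and $(b_j)=(1927,-1289,-638)$. Then
\[
c=963649=193\cdot4993,\quad a=1871919614,\quad b=1584730114,\quad s=1512^3.
\]
Hypothesis \eqref{h1} is clear, and \eqref{h2} holds because the prime $4993$ divides no $a_ib_j$. At $(u_0,v_0)=(-c/319,-638)$, the values of the $W_i$ are $3c$ times
\[
-\frac{24\cdot23\cdot2879}{319},\quad-\frac{27\cdot7\cdot3583}{319},\quad-\frac{24\cdot53\cdot491}{319},\quad-27\cdot5\cdot19,\quad3\cdot7\cdot31,
\]
and the primes $23$, $3583$, $53$, $5$, and $31$ give hypothesis \eqref{h3}.

Finally, put $\lambda=s^2/c^3$ and $\kappa=8+ab/c^3$, so that $13.35<\lambda<13.36$ and $11.31<\kappa<11.32$. By \eqref{fexp},
\[
c^{-3}f_0(\sqrt c\,x)=\sqrt\lambda\,x^3+3x^2-3\sqrt\lambda\,x-\kappa.
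\]
The discriminant of this cubic is
\[
27\bigl(\lambda(3+4\lambda+6\kappa-\kappa^2)+4\kappa\bigr)<27(-3.6\lambda+4\kappa)<0.
\]
Hence $\Delta(0)<0$, and the last assertion of Theorem \ref{criterion} applies.
\end{proof}

\end{document}
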